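\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assum}{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Stochastic Keller-Segel equation]{The two critical thresholds of the stochastic Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the planar Keller-Segel (KS) equation with common noise blows up. Let $\chi$ be the sensitivity and $\nu$ the diffusivity of the cells. Let $\kappa$ be the eddy diffusivity of a smooth, spatially homogeneous common noise, which may be divergence-free, or compressible and isotropic with decaying correlations. For every reasonable initial density of mass one, the probability of blow-up is zero if $\chi\le 8\pi\nu$, strictly between zero and one if $8\pi\nu<\chi<8\pi(\nu+\kappa)$, and one if $\chi\ge 8\pi(\nu+\kappa)$. Global well-posedness up to the first threshold holds for any bounded Lipschitz noise, with no smallness or divergence-free condition. We also identify the self-similar limit of the solutions that disperse, and recover the second threshold in the particle system.
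\end{abstract}
\maketitle

\section{Introduction}

Cells that emit a chemical attractant and move up its gradient tend to gather, while their random motion tends to scatter them. The basic question about such a population is which tendency wins. A natural second question is whether a fluctuating environment can change the outcome.

In a quiet planar environment the answer is classical. The density of cells obeys the Keller-Segel (KS) equation \cite{KS}
\begin{equation}\label{KS}
\partial_t\rho_t=\nu\Delta\rho_t-\chi\nabla\cdot(\rho_t\nabla c_t),\qquad -\Delta c_t=\rho_t,\qquad x\in\RR^2,
\end{equation}
with diffusivity $\nu>0$ and sensitivity $\chi>0$. We always normalize the mass to one, so that a critical mass becomes a critical value of $\chi$. Solutions with finite second moment are global if $\chi\le8\pi\nu$, and all of them blow up in finite time if $\chi>8\pi\nu$; see \cite{BDP,BCM,Wei}.

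To model a random environment, Huang and Qiu \cite{HQ} considered particles driven both by their own Wiener processes $B^i$ and by Wiener processes $W^l$ that are common to all of them:
\begin{equation}\label{particle}
\ud X^i_t=\frac{\chi}{N-1}\sum_{j\ne i}K_\varepsilon(X^i_t-X^j_t)\ud t+\sqrt{2a(t,X_t^i)}\ud B^i_t+\sum_l\sigma_l(t,X^i_t)\ud W^l_t,\qquad i=1,\dots,N.
\end{equation}
Here $a$ is a diffusion matrix and $K_\varepsilon$ is the regularized attractive force. The common noise does not average out as $N\to\infty$ (see also \cite{CF}), and the limit is the stochastic KS equation
\begin{equation}\label{SPDE}
\begin{cases}
\displaystyle\ud\rho_t=\sum_{i,j=1}^2\partial_{ij}\Big(\rho_t\big(a^{ij}+\tfrac12\sum_l\sigma_l^i\sigma_l^j\big)\Big)\ud t-\chi\nabla\cdot(\rho_t\nabla c_t)\ud t-\sum_l\nabla\cdot(\rho_t\sigma_l)\ud W^l_t,\\
-\Delta c_t+\gamma c_t=\rho_t .
\end{cases}
\end{equation}
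The degradation rate is $\gamma=1$ in \cite{HQ}, and $\gamma=0$ corresponds to \eqref{KS}. We allow any $\gamma\ge0$ and countably many $W^l$. Huang and Qiu solved \eqref{SPDE} on a given interval $[0,T]$ when the fields $\sigma_l$ are divergence-free and $\|\rho_0\|_{L^4}$ is small in terms of $T$. This leaves open what becomes of the threshold $8\pi\nu$.

Suppose that $\gamma=0$, $a=\nu I$ and the noise is spatially homogeneous, and put $\kappa=\frac14\sum_l|\sigma_l|^2$. There are two candidates for the threshold. A single particle diffuses with coefficient $\nu+\kappa$, which suggests $8\pi(\nu+\kappa)$. Nearby particles feel almost the same common noise, which suggests $8\pi\nu$. After the work \cite{MST} on noise that is constant in space, Mayorcas and Toma\v sevi\'c \cite{MT} studied homogeneous divergence-free noise. They obtained almost sure blow-up for $\chi>8\pi(\nu+\kappa)$. Between the two values they obtained blow-up with positive probability when the initial variance is small enough, and they asked for more information on this probability.

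In this paper we show that both values are thresholds. For \emph{every} admissible initial density (Definition \ref{def}),
\begin{equation}\label{diagram}
\PP(\text{blow-up in finite time})\ 
\begin{cases}
=0,&\chi\le8\pi\nu,\\
\in(0,1),&8\pi\nu<\chi<8\pi(\nu+\kappa),\\
=1,&\chi\ge8\pi(\nu+\kappa);
\end{cases}
\end{equation}
see Theorem \ref{main}. This covers all smooth homogeneous divergence-free noises without a constant mode, and also compressible noises with decaying correlations (Assumption \ref{A2}). Thus a fixed noise saves every solution, with positive probability and for all time, exactly when $\chi<8\pi(\nu+\kappa)$. If $\gamma>0$ it does so for every $\chi$.

The first line of \eqref{diagram} needs no structure at all. It holds for bounded Lipschitz $a$ and $\sigma$, with $a$ uniformly elliptic and $\nu=\frac12\inf\tr a$ (Theorem \ref{global}). In this range both restrictions of \cite{HQ} disappear. Above it, the divergence-free condition of \cite{HQ} cannot be dropped, because a compressible noise can make arbitrarily small data blow up (Theorem \ref{sharp}). We also prove that solutions which disperse approach the self-similar solution of \eqref{KS} with $\nu+\kappa$ in place of $\nu$ (Theorem \ref{selfsim}). Finally, the second threshold is already visible in \eqref{particle}, uniformly in large $N$, in $\varepsilon$ and in time (Theorem \ref{micro}).

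Suppression of blow-up by transport has a substantial literature. It is known for suitably strong deterministic flows \cite{KX,BH,HT}. Flandoli, Galeati and Luo \cite{FGL} delay blow-up on the torus with high probability by choosing the noise according to the size of the data, and Kong and Tawri \cite{KT} treat stochastic Couette flows. In \eqref{diagram} the noise is given in advance and need not be strong, the time horizon is infinite, and both thresholds are exact.

The main difficulty is that the free energy of \eqref{KS} is no longer monotone. We replace it by negative moments of the dispersion of $k$ points sampled from $\rho_t$, with $k$ large. Dispersions of groups of KS particles were compared with squared Bessel processes in \cite{FJ,FT2}, and two-point moments were used for the deterministic equation in \cite{FT1}. To bound the attraction we use the elementary inequality behind Wei's monotonicity formula \cite{Wei}. Symmetrization and the regularity criterion in terms of local mass are classical \cite{SS}. The main new step is to build from these moments a supermartingale that controls all length scales at once, up to the second threshold. The statements about every initial datum then follow from changes of measure in the spirit of the support theorem \cite{SV}, one of which uses a perturbed test function \cite{PSV}.

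Section 2 contains the assumptions and the $k$-point calculus. Section 3 treats general coefficients and the first threshold. The phase diagram is proved in Section 4, and the long-time behavior in Section 5. Section 6 returns to the particle system.

\section{Preliminaries}

\subsection{Notations}
All Wiener processes are independent and are defined on a filtered space $(\Omega,\mc F,(\mc F_t),\PP)$ satisfying the usual conditions. The letters $c,C$ denote positive constants and $M$ a continuous local martingale; they may change at each occurrence. We often use the following standard facts. If $Y,Y'\ge0$ and $\ud Y\le-Y'\ud t+\ud M$ on a stochastic interval $[0,\zeta)$, then
\begin{equation}\label{doob}
\PP\Big(\sup_{t<\zeta}Y_t\ge y\Big)\le\frac{\EE Y_0}{y},\qquad\text{and a.s. }\ \lim_{t\uparrow\zeta}Y_t\text{ exists and }\int_0^\zeta Y'_t\ud t<\infty .
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR^2)$. For a probability measure $\mu$ on $\RR^2$, set $\la\mu,\varphi\ra=\int\varphi\ud\mu$ and
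\[
m(\mu;r)=\sup_{z\in\RR^2}\mu(\{|x-z|\le r\}).
\]
By covering, $m(\mu;r)\le C(1+r^2)m(\mu;1)$. For a solution we abbreviate $m_t(r)=m(\rho_t;r)$.

For $k\ge2$ and a function $f$ of $(x_1,\dots,x_k)\in(\RR^2)^k$, put $\la f\ra_\mu=\int f\ud\mu^{\otimes k}$. The subscript is omitted when it is clear. The \emph{dispersion} of the $k$ points is
\[
S=\sum_{i=1}^k|y_i|^2,\qquad y_i=x_i-\frac1k\sum_jx_j .
\]
One has $\frac12|x_1-x_2|^2\le S\le\sum_i|x_i-z|^2$ for all $z$. Hence, for nonincreasing $g\ge0$ and $r>0$,
\begin{equation}\label{Fm}
m(\mu;r)^k\,g(kr^2)\le\la g(S)\ra_\mu\le g(0)\,m(\mu;r)+g(r^2/2).
\end{equation}
If $z'$ and $S'$ are the barycenter and the dispersion of $x_2,\dots,x_k$, then
\begin{equation}\label{split}
S=S'+\tfrac{k-1}{k}|x_1-z'|^2 .
\end{equation}

\subsection{Auxiliary results and assumptions}
The second equation of \eqref{SPDE} gives $\nabla c_t=K*\rho_t$ with
\[
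K(x)=-\theta(|x|)\frac{x}{2\pi|x|^2},\qquad K(0)=0 .
\]
If $\gamma=0$ then $\theta\equiv1$. If $\gamma>0$ then $\theta(r)=\sqrt\gamma\,r\,\mathrm K_1(\sqrt\gamma\,r)$, with $\mathrm K_1$ the modified Bessel function, and $\theta$ decreases from $1$ to $0$. Put
\[
\mc B(\mu,\varphi)=\frac12\iint K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))\,\mu(\mathrm dx)\mu(\mathrm dy),\qquad q(x,y)=\sum_l\sigma_l(x)\otimes\sigma_l(y),
\]
where the time variable is suppressed. Note that $|\mc B(\mu,\varphi)|\le C\|\nabla^2\varphi\|_\infty$. The weak form of \eqref{SPDE} is
\begin{equation}\label{weak}
\ud\la\rho_t,\varphi\ra=\Big[\big\la\rho_t,(a+\tfrac12q(x,x)):\nabla^2\varphi\big\ra+\chi\mc B(\rho_t,\varphi)\Big]\ud t+\sum_l\la\rho_t,\sigma_l\cdot\nabla\varphi\ra\ud W^l_t .
\end{equation}

The first assumption is in force throughout. The second, which implies the first, is used from Section 4 on.

\begin{assum}\label{A1}
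The symmetric matrix $a(t,x)$ and the sequence $\sigma(t,x)=(\sigma_l(t,x))_l\in\ell^2(\RR^2)$ are measurable, bounded by $\Lambda$ and $\Lambda$-Lipschitz in $x$. Moreover $a\ge\lambda I$ with $\lambda>0$. We set $\nu=\frac12\inf_{t,x}\tr a$.
\end{assum}

\begin{assum}\label{A2}
One has $a=\nu I$, the fields $\sigma_l$ do not depend on time, and $q(x,y)=Q(x-y)$ for a smooth even function $Q$ with $\kappa:=\frac14\tr Q(0)>0$. We set $\nu_*=\nu+\kappa$ and write $Q(x)=\int e^{\mathrm i\xi\cdot x}\widehat Q(\mathrm d\xi)$. One of the following holds:
\begin{enumerate}
\item[(I)] (incompressible noise) $\nabla\cdot\sigma_l=0$ for all $l$, and $\widehat Q(\{0\})=0$;
\item[(D)] (decaying correlations) $Q(0)=2\kappa I$, and $Q(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{assum}

\begin{rmk}\label{rmkA}
The measure $\widehat Q$ takes values in the real nonnegative symmetric matrices, and we write $|\widehat Q|$ for its trace. An atom at $0$ would be a rigid translation of the whole population, which is why it is excluded. Since $Q$ is smooth, $\sum_l|\partial^\alpha\sigma_l(x)|^2$ is a finite constant for every multi-index $\alpha$. Since $\nabla Q(0)=0$, we have $\sum_l(\sigma_l\cdot\nabla)\sigma_l=0$. The pair $\sigma_1=2\sqrt\kappa(\cos x^2,0)$, $\sigma_2=2\sqrt\kappa(\sin x^2,0)$, where $x=(x^1,x^2)$, satisfies (I) and the hypotheses of \cite{HQ}. The compressible noise with $Q=2\kappa e^{-|x|^2}I$ satisfies (D).
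\end{rmk}

\begin{lem}\label{kpoint}
Let $(\rho_t)$ be an adapted, weakly continuous process of probability measures that satisfies \eqref{weak} for $\varphi\in C_c^\infty$. Then for every symmetric $f\in C^2_b(\RR^{2k})$,
\[
\ud\la f\ra_{\rho_t}=\big[\la\mc Lf\ra+\chi\mc I(f)\big]\ud t+\sum_l\Big\la\sum_i\sigma_l(x_i)\cdot\nabla_if\Big\ra\ud W^l_t,
\]
where
\[
\mc L=\sum_ia(x_i):\nabla_i^2+\frac12\sum_{i,j}q(x_i,x_j):\nabla_i\nabla_j,\qquad
\mc I(f)=k\int\mc B\big(\rho_t,f(\cdot,x_2,\dots,x_k)\big)\ud\rho_t^{\otimes(k-1)} .
\]
\end{lem}

\begin{proof}
Write $\mc I$ as a sum over the $k$ variables, so that symmetry is not needed. For tensor products of test functions the formula is It\^o's product rule. Every $f\in C_b^2$ is, together with its derivatives up to order two, a bounded pointwise limit of sums of such products. Dominated convergence applies to each term.
\end{proof}

Part (i) of the next lemma is Wei's inequality \cite{Wei}, with two localized versions.

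\begin{lem}\label{wei}
Let $\mu$ be a probability measure and $R>0$.
\begin{enumerate}[(i)]
\item Let $\nabla\varphi(x)=-(x-z)w(x)$ be bounded and Lipschitz, where $w\ge0$ is a nonincreasing function of $|x-z|$. Then $\mc B(\mu,\varphi)\le\frac1{4\pi}\la\mu,w\Theta\ra$ for each of the choices $\Theta=1$, $\Theta=m(\mu;R)+2|x-z|/R$ and $\Theta=m(\mu;R)+\theta(R)$.
\item Let $g$ be convex and nonincreasing, and let $g(S)$ have a bounded Lipschitz gradient. Then
\[
\mc I(g(S))\le\frac{k-1}{2\pi}\la|g'(S)|\,\Theta\ra_\mu
\]
for each of the choices $\Theta=1$, $\Theta=m(\mu;R)+3\sqrt S/R$ and $\Theta=m(\mu;R)+\theta(R)$.
\end{enumerate}
The first two choices use only that $0\le\theta\le1$.
\end{lem}

\begin{proof}
Take $z=0$. Then $\mc B(\mu,\varphi)=\frac1{4\pi}\iint_{x\ne y}\theta(|x-y|)J\ud\mu\ud\mu$, where
\[
J=\frac{(x-y)\cdot(xw(x)-yw(y))}{|x-y|^2}=\frac{w(x)+w(y)}2+\frac{(|x|^2-|y|^2)(w(x)-w(y))}{2|x-y|^2}\le\frac{w(x)+w(y)}2 .
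\]
By symmetry this gives the first and the third bound. For the second, use instead $J\le(|x|w(x)+|y|w(y))/R$ when $|x-y|>R$. For (ii), apply (i) in the variable $x_1$. By \eqref{split}, $z=z'$, $w=2\frac{k-1}k|g'(S)|$ and $|x_1-z'|\le\sqrt{2S}$.
\end{proof}

Our Lyapunov functionals are
\begin{equation}\label{F}
F(\mu)=\la g(S)\ra_\mu,\qquad g(s)=(L+s)^{-\delta},\qquad L,\delta>0 .
\end{equation}
We write $g'$ for $g'(S)$. Since $\nabla_iS=2y_i$, we have $\mc Lg(S)=g'D+2g''\Gamma$ with
\begin{equation}\label{DG}
\begin{aligned}
D&=2\big(1-\tfrac1k\big)\sum_i\tr a(x_i)+D_\sigma,& D_\sigma&=\sum_{l,i}\Big|\sigma_l(x_i)-\frac1k\sum_j\sigma_l(x_j)\Big|^2\le\Lambda^2S,\\
\Gamma&=2\sum_iy_i\cdot a(x_i)y_i+\Gamma_\sigma,&\Gamma_\sigma&=\sum_l\Big(\sum_iy_i\cdot\sigma_l(x_i)\Big)^2\le SD_\sigma .
\end{aligned}
\end{equation}
In particular $D\ge4\nu(k-1)$ and $\Gamma\le2\Lambda S+\Lambda^2S^2$. By the two lemmas, the drift $\mc AF$ of $F(\rho_t)$ satisfies
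\begin{equation}\label{master}
\mc AF\le\Big\la|g'|\Big[\frac{(k-1)\chi}{2\pi}\Theta-D+\frac{2(1+\delta)\Gamma}{L+S}\Big]\Big\ra .
\end{equation}
The coefficients of the $\ud W^l$ have $\ell^2$-norm at most $2\Lambda\la S|g'|\ra$. Jensen's inequality gives
\begin{equation}\label{jensen}
\la|g'|\ra\ge\delta F^{1+1/\delta}.
\end{equation}
The functional with $k=2$ and $L=\delta=1$ is denoted by $F_0$, and $G=1-F_0=\la S/(1+S)\ra$.

For probability densities $f$ we will also use
\begin{equation}\label{GN}
\|f\|_2^2\le C\|\nabla f\|_2,\qquad \|f\|_3^3\le C_{\rm GN}\,m(f;r)\big(\|\nabla f\|_2^2+r^{-2}\|f\|_2^2\big).
\end{equation}
The first is Nash's inequality. The second follows by summing the Gagliardo-Nirenberg inequality over squares of side $r$. We fix $\varepsilon_0\in(0,\frac12)$ with $\chi C_{\rm GN}\varepsilon_0\le\lambda/2$.

\section{Global well-posedness of SPDE \eqref{SPDE} up to the first threshold}

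Let $\omega(x)=(1+|x|^2)^{1/3}$, $H=\{f:\omega f\in L^2\}$ and $V=\{f\in H:|\nabla f|\in H\}$. Since $1/\omega\in L^4$, the space $H$ embeds in $L^{4/3}$.

\begin{definition}\label{def}
A probability density is \emph{admissible} if it belongs to $H$ and has a finite second moment. A solution of \eqref{SPDE} up to a stopping time $\tau$ is an adapted process with paths in $C([0,\tau);H)\cap L^2_{\rm loc}([0,\tau);V)$ that satisfies the equation in $V^*$.
\end{definition}

By H\"older's inequality, every probability density in $L^4$ with a finite second moment is admissible. From now on $\rho_0$ is admissible.

\begin{thm}\label{local}
SPDE \eqref{SPDE} has a unique maximal solution $(\rho_t)_{t<\tau}$. It stays admissible and satisfies \eqref{weak} for all $\varphi\in C^2$ with bounded Hessian. Almost surely on $\{\tau<\infty\}$,
\begin{equation}\label{crit}
\sup_{t<\tau}\|\rho_t\|_2=\infty\qquad\text{and}\qquad\sup_{t<\tau}m_t(r)>\varepsilon_0\quad\text{for all }r>0 .
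\end{equation}
\end{thm}

\begin{proof}
We use the following case of \cite[Theorem 3.3]{AV}. Consider $\ud u=(A_tu+\mc N(u,u))\ud t+A'_tu\ud W$, where $A_t:V\to V^*$ and $A'_t:V\to\ell^2(H)$ are uniformly bounded linear maps with
\[
2\la A_tu,u\ra+\|A'_tu\|^2\le-c\|u\|_V^2+C\|u\|_H^2,
\]
and $\mc N$ is a bounded bilinear map from $[H,V]_{1/2}\times[H,V]_{1/2}$ to $V^*$. Then there is a unique maximal solution, and $\sup_{t<\tau}\|u_t\|_H^2+\int_0^\tau\|u_t\|_V^2\ud t=\infty$ a.s. on $\{\tau<\infty\}$.

For the linear part of \eqref{SPDE}, integrate by parts and use $|\nabla\omega|\le\omega$. The two terms $\int\omega^2q(x,x)\nabla u\cdot\nabla u$ cancel, so the left side of the coercivity condition is at most $-2\lambda\|\omega\nabla u\|_2^2+C\|u\|_H\|u\|_V$. For the nonlinear part, the Hardy-Littlewood-Sobolev inequality gives
\[
\|\nabla\cdot(u\,K*v)\|_{V^*}\le C\|\omega u\|_4\|K*v\|_4\le C\|\omega u\|_4\|v\|_{4/3},
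\]
and $\|\omega u\|_4\le C\|u\|_{[H,V]_{1/2}}$. So the theorem applies. It\^o's formula and $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$ give
\begin{equation}\label{energy}
\ud\|\omega\rho\|_2^2+\lambda\|\omega\nabla\rho\|_2^2\ud t\le C(1+\|\rho\|_{4/3}^4)\|\omega\rho\|_2^2\ud t+\ud M,
\end{equation}
and the same holds with $\omega$ replaced by $1$.

In this paragraph we stop the process when $\|\rho_t\|_H$ becomes large. It\^o's formula for the negative part \cite{Kr} gives in the same way $\ud\|\rho^-\|_2^2\le C\|\rho^-\|_2^2\ud t+\ud M$, so $\rho\ge0$. For $\psi_R=\exp(-(1+|x/R|^2)^{1/2})$ and $R\ge1$, the drift and the noise coefficient of $\la\rho,\psi_R\ra$ are at most $CR^{-1}(1+\la\rho,\psi_R\ra)$ in size. Gronwall's lemma and $R\to\infty$ show that the mass is conserved. Symmetrization now yields \eqref{weak} for $\varphi\in C_b^2$. The functions $\varphi_R=|x|^2/(1+|x/R|^2)$ satisfy $|\nabla^2\varphi_R|\le C$ and $|\nabla\varphi_R|^2\le4\varphi_R$. Hence $\EE\sup_{t\le T}\la\rho_t,\varphi_R\ra$ is bounded uniformly in $R$. So the second moment stays finite, and \eqref{weak} extends to bounded Hessians by dominated convergence.

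Since the mass is one, $\|\rho\|_{4/3}^4\le\|\rho\|_2^2$. Apply \eqref{doob} to $e^{-C_nt}\|\omega\rho_t\|_2^2$, stopped when $\|\rho_t\|_2$ reaches $n$. By \eqref{energy} and the blow-up criterion quoted above, this proves the first part of \eqref{crit}. Finally, the nonlinear term contributes $\chi\int\rho^2(\rho-\gamma c)\le\chi\|\rho\|_3^3$ to the drift of $\|\rho\|_2^2$. By \eqref{GN}, $\ud\|\rho\|_2^2\le C_r\|\rho\|_2^2\ud t+\ud M$ as long as $m_t(r)\le\varepsilon_0$. With \eqref{doob} this gives the second part.
\end{proof}

Every estimate below that starts at time $0$ may also be started at a time $s$, conditionally on $\mc F_s$ and on the event $\{s<\tau\}$. The proof and the constants are the same.

\begin{thm}\label{global}
Let Assumption \ref{A1} hold and $\gamma\ge0$. Almost surely on $\{\tau<\infty\}$,
\begin{equation}\label{conc}
\limsup_{t\uparrow\tau}m_t(R)\ge\frac{8\pi\nu}{\chi}\qquad\text{for every }R>0 .
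\end{equation}
If $\chi\le8\pi\nu$, then $\tau=\infty$ almost surely.
\end{thm}

\begin{proof}
Fix $R>0$ and $0<\alpha<8\pi\nu/\chi$, and let $\zeta=\tau\wedge\inf\{t:m_t(R)>\alpha\}$. In \eqref{F} take $\delta=\frac14$ and $k$ with $(k-1)(4\nu-\frac{\chi\alpha}{2\pi})\ge5\Lambda+1$. For $t<\zeta$, with the second choice of $\Theta$, the bracket in \eqref{master} is at most $-1+C(\sqrt S+S)\le CS$. Since $S|g'|\le g$, we get $\mc AF\le CF$ with $C$ independent of $L$. Also $F(\rho_0)\le C\iint|x-y|^{-1/2}\rho_0(x)\rho_0(y)\ud x\ud y<\infty$ uniformly in $L$. Applying \eqref{doob} and letting $L\downarrow0$, we find that a.s.
\[
\sup_{t<T\wedge\zeta}\la S^{-1/4}\ra_{\rho_t}<\infty\qquad\text{for all }T .
\]
By \eqref{Fm}, $\sup_{t<T\wedge\zeta}m_t(r)\to0$ as $r\to0$. Comparing with \eqref{crit}, we see that $\zeta<\tau$ a.s. on $\{\tau<\infty\}$. This holds simultaneously for all rational $\alpha$ and $R$. Since $m_t(R)\le\sqrt\pi R\|\rho_t\|_2$, the times $\zeta$ tend to $\tau$ as $R\to0$. This proves \eqref{conc}, and with it the case $\chi<8\pi\nu$.

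Let $\chi=8\pi\nu$. On $\{\tau<\infty\}$, \eqref{conc} and \eqref{Fm} imply $\liminf_{t\uparrow\tau}G(\rho_t)=0$. On the other hand, \eqref{master} with $\Theta=1$ gives
\[
\mc AF_0\le C\Big\la\frac{S+S^2}{(1+S)^3}\Big\ra\le CG,
\]
and the noise coefficient of $F_0$ is at most $2\Lambda G$. Since $G(\rho_t)>0$, we obtain $\ud\log G\ge-C\ud t+\ud M$, where the quadratic variation of $M$ grows at rate at most $4\Lambda^2$. So $G$ cannot approach zero in finite time, and $\PP(\tau<\infty)=0$.
\end{proof}

The next lemma says that, with positive probability, the noise quickly carries out any motion that its vector fields generate. Suppose that $\sigma\in C_b^\infty(\RR^2;\ell^2)$ does not depend on time, and let $\mc H=\{\sum_lh_l\sigma_l:h\in\ell^2\}$. Write $e^{tv}$ for the flow of a field $v$. Let $\mathfrak G$ be the set of locally uniform limits of maps $e^{v_n}\circ\dots\circ e^{v_1}$ with $v_j\in\mc H$. It is closed under composition and under locally uniform limits. The image of $\mu$ under $\Phi$ is denoted by $\Phi_\#\mu$.

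\begin{lem}\label{control}
Let $\Phi\in\mathfrak G$ and $\eta>0$. For all small $s>0$,
\[
\PP\big(\tau>s,\ |F_0(\rho_s)-F_0(\Phi_\#\rho_0)|<\eta\big)>0 .
\]
\end{lem}

\begin{proof}
By dominated convergence we may assume that $\Phi$ is a finite composition. Then $\Phi=\Phi_{0,1}$, where $\Phi_{u,1}$ is the flow from time $u$ to time $1$ of $v_u=\sum_lh_l(u)\sigma_l$, and $h:[0,1]\to\ell^2$ is piecewise constant. By the Cameron-Martin theorem there is $\PP_s\sim\PP$ under which $W_t-s^{-1}\int_0^{t\wedge s}h(u/s)\ud u$ is a Wiener process. Under $\PP_s$, the equation on $[0,s]$ has the extra term $-s^{-1}\nabla\cdot(\rho\,v_{t/s})\ud t$.

This term adds at most $C_vs^{-1}\|\rho\|_2^2\ud t$ to the unweighted form of \eqref{energy}. Let $\tau_n$ be the first time that $\|\rho_t\|_2\ge n$. By \eqref{crit}, $\tau_n\le\tau$, and
\[
\PP_s(\tau_n\le s)\le n^{-2}\|\rho_0\|_2^2\exp\big(C_v+Cs(1+n^2)\big)\le\tfrac12
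\]
if we choose first $n$ large and then $s$ small.

Let $f=(1+S)^{-1}$ and $f_t(x_1,x_2)=f(\Phi_{t/s,1}(x_1),\Phi_{t/s,1}(x_2))$. These functions are bounded in $C_b^2$ uniformly in $s$. In It\^o's formula for $\la f_t\ra_{\rho_t}$, the term $\partial_tf_t$ cancels the extra drift. The remaining terms, given by Lemma \ref{kpoint}, have bounded coefficients. So the increment of $\la f_t\ra_{\rho_t}$ over $[0,s\wedge\tau_n]$ is $O(\sqrt s)$ in $L^1(\PP_s)$. Since $\la f_0\ra_{\rho_0}=F_0(\Phi_\#\rho_0)$ and $f_s=f$, the event in the lemma has $\PP_s$-probability at least $\frac14$ for small $s$.
\end{proof}

\begin{thm}\label{sharp}
Let Assumption \ref{A1} hold with $a=\nu I$, and let $\gamma\ge0$ and $\chi>8\pi\nu$.
\begin{enumerate}[(i)]
\item There is $C$ such that $\PP(\tau>T)\le C(1+T^{-1})G(\rho_0)$ for all $\rho_0$ and all $T>0$.
\item If $\sigma_1(x)=-x/\sqrt{1+|x|^2}$ and $\sigma_l=0$ for $l\ge2$, then $\PP(\tau\le T)>0$ for all $\rho_0$ and all $T>0$.
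\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $g(s)=(1+s)^{-1}$ and $\varphi(x)=g(\frac12|x-x_2|^2)$. By Lemma \ref{kpoint}, the drift of $G$ is the integral against $\rho_t^{\otimes3}$ of the bounded function
\[
|g'|D-2g''\Gamma-\chi K(x_1-x_3)\cdot(\nabla\varphi(x_1)-\nabla\varphi(x_3)).
\]
Since $\nabla^2\varphi(x_2)=-I$, this function tends to $4\nu-\frac\chi{2\pi}<0$, uniformly, as the diameter of three distinct points tends to zero. The triples of diameter larger than $r$ have measure at most $C_rG$. So there are $c,G_*>0$ such that the drift is at most $-c$ while $G\le G_*$. The probability that $G$ reaches $G_*$ is at most $G(\rho_0)/G_*$. The expected time until either this happens or $\tau$ is reached is at most $G(\rho_0)/c$. Markov's inequality gives (i).

(ii) The flow of $\sigma_1$ drives every point to the origin, so $G((e^{t\sigma_1})_\#\rho_0)\to0$ as $t\to\infty$. Apply Lemma \ref{control} with $s<T/2$, and then (i) from time $s$.
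\end{proof}

\begin{rmk}
Part (i) shows that no noise can raise the first threshold. If $\gamma>0$, then $K\in L^1\cap L^{4/3}$, and the proofs above work with $\omega=1$, for any probability density in $L^2$ and test functions in $C_b^2$. The solutions of \cite{HQ} lie in this uniqueness class. Part (ii) therefore shows that the small-data result \cite[Theorem 3.1]{HQ} is false without its divergence-free hypothesis.
\end{rmk}

\section{The phase diagram of SPDE \eqref{SPDE}}

Assumption \ref{A2} holds from now on. The event that the solution \emph{disperses} is
\[
\Omega_\infty=\{\tau=\infty\text{ and }m_t(1)\to0\text{ as }t\to\infty\}.
\]

\begin{thm}\label{main}
Let Assumption \ref{A2} hold, let $\gamma=0$, and let $\rho_0$ be any admissible density.
\begin{enumerate}[(i)]
\item If $\chi\le8\pi\nu$, then $\PP(\tau<\infty)=0$.
\item If $8\pi\nu<\chi<8\pi(\nu+\kappa)$, then $0<\PP(\tau<\infty)<1$.
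\item If $\chi\ge8\pi(\nu+\kappa)$, then $\PP(\tau<\infty)=1$.
\end{enumerate}
In cases (i) and (ii), $\PP(\Omega_\infty)>0$. If instead $\gamma>0$, then $\PP(\Omega_\infty)>0$ for every $\chi$.
\end{thm}

We deduce the theorem from three lemmas, which are proved afterwards.

\begin{lem}\label{blow}
Let $\gamma=0$, $\chi>8\pi\nu$ and $v>0$. There are $T,p>0$ such that $\PP(\tau\le T)\ge p$ whenever $\la\rho_0,|x|^2\ra\le v$.
\end{lem}

\begin{lem}\label{disperse}
Let $\gamma>0$ or $\chi<8\pi\nu_*$. Then $\PP(\Omega_\infty)\to1$ as $m(\rho_0;1)\to0$, uniformly over admissible $\rho_0$.
\end{lem}

\begin{lem}\label{stretch}
There are $\Phi_t\in\mathfrak G$ such that $|\Phi_t(x)-\Phi_t(y)|\to\infty$ as $t\to\infty$ for almost every $(x,y)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Theorem \ref{global}. Lemma \ref{blow} gives $\PP(\tau<\infty)>0$ in (ii).

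Suppose that $\gamma>0$ or $\chi<8\pi\nu_*$. By Lemma \ref{stretch}, $F_0((\Phi_t)_\#\rho_0)\to0$. By Lemma \ref{control} and \eqref{Fm}, there is $s>0$ such that, with positive probability, $\tau>s$ and $m_s(1)$ is as small as we wish. Lemma \ref{disperse}, started at time $s$, then gives $\PP(\Omega_\infty)>0$. This completes (ii) and proves the last two assertions.

For (iii), take $\varphi=|x|^2$ in \eqref{weak}, as in \cite{MT}:
\[
\ud\la\rho_t,|x|^2\ra=\Big(4\nu_*-\frac\chi{2\pi}\Big)\ud t+\ud M .
\]
By \eqref{doob}, the second moment is a.s. bounded on $[0,\tau)$. Consider the event that $\tau=\infty$ and the second moment never exceeds $v$. On this event, Lemma \ref{blow} gives $\PP(\tau<\infty\,|\,\mc F_n)\ge p$ for all integers $n$. By L\'evy's zero-one law, these conditional probabilities tend to $0$ a.s. on $\{\tau=\infty\}$. So the event is null for every $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{blow}]
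Put $Z_l=\sigma_l\cdot\nabla$. By Remark \ref{rmkA}, $Q(0):\nabla^2=\sum_lZ_l^2$. Thus \eqref{weak} reads
\[
\ud\la\rho,\varphi\ra=\big[\nu\la\rho,\Delta\varphi\ra+\chi\mc B(\rho,\varphi)\big]\ud t+\sum_l\ud E^l,\qquad\ud E^l=\la\rho,Z_l\varphi\ra\ud W^l+\tfrac12\la\rho,Z_l^2\varphi\ra\ud t,
\]
with $E^l_0=0$. We show that $\sum_lE^l$, including its It\^o correction, is small with positive probability, and that this forces blow-up.

\emph{Step 1: a localized virial argument.}
Let $\varphi_1$ be smooth, equal to $|x|^2$ for $|x|\le1$, between $1$ and $|x|^2$ for $|x|\ge1$, and constant for $|x|\ge2$. Put $\varphi=R^2\varphi_1(\cdot/R)$, $Y_t=\la\rho_t,\varphi\ra$ and $2c_0=\frac\chi{2\pi}-4\nu>0$. The mass outside $\{|x|\le R\}$ is at most $R^{-2}Y$. Therefore
\[
\nu\la\rho,\Delta\varphi\ra+\chi\mc B(\rho,\varphi)\le-2c_0+C_1R^{-2}Y,
\]
with $C_1$ independent of $R$. Fix $T=(v+2)/c_0$, and then $R$ such that $C_1R^{-2}(v+1)e^{C_1T/R^2}\le c_0$. Let
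\[
\Omega'=\Big\{\sup_{t<T\wedge\tau}\Big|\sum_lE^l_t\Big|\le1\Big\}.
\]
On $\Omega'\cap\{\tau>T\}$, Gronwall's lemma gives $Y_t\le(v+1)e^{C_1T/R^2}$ for $t\le T$. It follows that $Y_T\le v+1-c_0T<0$, which is impossible. Hence $\Omega'\subset\{\tau\le T\}$.

\emph{Step 2: a change of measure.}
For integers $J,n$ let $w=(W^1,\dots,W^J)$ and
\[
\frac{\mathrm d\widetilde\PP}{\mathrm d\PP}=\exp\Big(-n\int_0^Tw\cdot\mathrm dw-\frac{n^2}2\int_0^T|w|^2\ud t\Big)\le e^{nJT/2}.
\]
Under $\widetilde\PP$ we have $\ud w=-nw\ud t+\ud\widetilde w$ on $[0,T]$, where $\widetilde w$ and $(W^l)_{l>J}$ are independent Wiener processes. In particular $\widetilde\EE|w_t|^j\le C_{J,j}n^{-j/2}$, and $\widetilde\EE\sup_{t\le T}|w_t|^2\to0$ as $n\to\infty$.

By Remark \ref{rmkA} and Sobolev's embedding, $\sum_l\|\sigma_l\|^2_{C^1(\{|x|\le2R\})}<\infty$. So we can fix $J$, independently of $n$ and $\rho_0$, such that
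\[
\widetilde\EE\sup_{t<T\wedge\tau}\Big|\sum_{l>J}E_t^l\Big|\le2\Big(T\sum_{l>J}\|Z_l\varphi\|_\infty^2\Big)^{1/2}+\frac T2\sum_{l>J}\|Z_l^2\varphi\|_\infty\le\frac14 .
\]
For the first $J$ modes put $h_{jl}=\la\rho,Z_jZ_l\varphi\ra$ and introduce the corrector
\[
U=\sum_{l\le J}W^l\la\rho,Z_l\varphi\ra-\frac12\sum_{j,l\le J}W^jW^lh_{jl}.
\]
It\^o's product rule and \eqref{weak} give
\[
\ud U=\sum_{l\le J}\ud E^l+\frac12\sum_{j,l\le J}(h_{jl}-h_{lj})W^l\ud W^j+r\ud t+\sum_{j\ge1}r_j\ud W^j,
\]
where
\[
|U|+|r|+\Big(\sum_{j>J}r_j^2\Big)^{1/2}\le C(|w|+|w|^2),\qquad|r_j|\le C|w|^2\quad(j\le J).
\]
The constants do not depend on $n$ or $\rho_0$, because $\rho_t$ has mass one and all test functions are fixed. Substitute $\ud W^j=-nW^j\ud t+\ud\widetilde w^j$ for $j\le J$. In the second sum the drift vanishes by antisymmetry. In the last sum the drift is $O(n|w|^3)$, which has expectation $O(n^{-1/2})$. All stochastic integrals in these two sums have integrands that tend to zero in $L^2$. Hence $\widetilde\EE\sup_{t<T\wedge\tau}|\sum_{l\le J}E^l_t|\le\frac14$ for some $n$ independent of $\rho_0$. Then $\widetilde\PP(\Omega')\ge\frac12$, and $\PP(\Omega')\ge\frac12e^{-nJT/2}$.
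\end{proof}

\begin{proof}[Proof of Lemma \ref{disperse}]
We will find a functional $F$ of the form \eqref{F} and constants $b\ge0$, $c>0$, $F_*>0$ such that $\mc E=F+b\|\rho\|_2^2$ satisfies
\begin{equation}\label{lyap}
\ud\mc E(\rho_t)\le-c\big(\la|g'|\ra+b\|\nabla\rho_t\|_2^2\big)\ud t+\ud M\qquad\text{as long as }F(\rho_t)\le F_* .
\end{equation}
The constant $F_*$ is chosen last. By \eqref{Fm}, we may therefore assume that $m_t(r)$ is as small as we wish for finitely many fixed radii $r$.

Put $\chi_*=\chi$ if $\gamma=0$ and $\chi_*=2\pi\nu$ if $\gamma>0$. Then, for all $g$ as in Lemma \ref{wei},
\begin{equation}\label{chistar}
\chi\mc I(g(S))\le(k-1)\frac{\chi_*}{2\pi}\la|g'|\ra .
\end{equation}
For $\gamma>0$ this follows from the third choice of $\Theta$, with $R$ such that $\chi\theta(R)\le\pi\nu$ and with $\chi m_t(R)\le\pi\nu$. Set
\[
\eta=\min\Big\{\nu,\ \nu_*-\frac{\chi_*}{8\pi}\Big\}>0 .
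\]

\emph{Step 1: proof of \eqref{lyap} in case (I).}
Take $\delta=1$ and $k\ge3$ with $4\eta(k-1)\ge16\nu_*+3$. In this step the constants may depend on $k$ but not on $L$. Write $\mc L=\mc L_0+\mc L_1$, where
\[
\mc L_0=\sum_i\big(\nu I+\tfrac12Q(0)\big):\nabla_i^2,\qquad\mc L_1=\frac12\sum_{i\ne j}Q(x_i-x_j):\nabla_i\nabla_j .
\]
The matrix in $\mc L_0$ is positive with trace $2\nu_*$. Hence $\mc L_0g(S)\le-|g'|(4\nu_*(k-1)-16\nu_*)$, and \eqref{chistar} gives
\begin{equation}\label{I1}
\mc AF\le-3\la|g'|\ra+\la\mc L_1g(S)\ra .
\end{equation}

The last term is oscillatory. An entry $f$ of $\nabla_1\nabla_2g(S)$ satisfies $|f|\le C(L+S)^{-2}=C|g'|$ and $|\nabla_1f|\le CL^{-1/2}|g'|$. By \eqref{split},
\[
\|f\|_{L^2(\mathrm dx_1)}\le C(L+S')^{-3/2}\le C(L+|x_2-x_3|^2)^{-3/2}.
\]
Integrate by parts in $x_1$, and then use Young's convolution inequality and Nash's inequality:
\begin{align*}
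|\xi|\,\big|\la e^{\mathrm i\xi\cdot(x_1-x_2)}f\ra\big|&\le CL^{-1/2}\la|g'|\ra+C\|\nabla\rho\|_2\iint\frac{\rho(x_2)\rho(x_3)\ud x_2\ud x_3}{(L+|x_2-x_3|^2)^{3/2}}\\
&\le CL^{-1/2}\big(\la|g'|\ra+\|\nabla\rho\|_2^2\big).
\end{align*}
Splitting $\widehat Q$ at a frequency $\xi_0>0$, we obtain
\begin{equation}\label{I2}
|\la\mc L_1g(S)\ra|\le C|\widehat Q|(\{|\xi|<\xi_0\})\la|g'|\ra+\frac{C}{\xi_0\sqrt L}\big(\la|g'|\ra+\|\nabla\rho\|_2^2\big).
\end{equation}

The gradient is paid for by the $L^2$ norm. Since the noise is divergence-free, it drops out of the $L^2$ balance, and $\frac{\mathrm d}{\mathrm dt}\|\rho\|_2^2\le-2\nu\|\nabla\rho\|_2^2+\chi\|\rho\|_3^3$. The two inequalities in \eqref{GN} give
\begin{equation}\label{I3}
\frac{\mathrm d}{\mathrm dt}\|\rho\|_2^2\le-\nu\|\nabla\rho\|_2^2+CR^{-4}\qquad\text{whenever }m_t(R)\le\varepsilon_0 .
\end{equation}
We may assume $m_t(\sqrt L)\le\varepsilon_0$. Then there is $R\ge\sqrt L$ with $m_t(R)\le\varepsilon_0<m_t(2R)$. By \eqref{Fm}, $\la|g'|\ra\ge\varepsilon_0^k(1+4k)^{-2}R^{-4}$. So the last term in \eqref{I3} is at most $b^{-1}\la|g'|\ra$, for some $b>0$ independent of $L$. Since $\widehat Q(\{0\})=0$, we can choose $\xi_0$ and then $L$ so that the right side of \eqref{I2} is at most $\la|g'|\ra+\frac{b\nu}2\|\nabla\rho\|_2^2$. Adding $b$ times \eqref{I3} to \eqref{I1} proves \eqref{lyap}.

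\emph{Step 2: the linear part in case (D).}
Now the $L^2$ norm is not controlled pathwise, and we take $b=0$. We first show that $\mc L$ is dissipative however the $k$ points are grouped. We have
\[
D_\sigma=4\kappa k-\frac1k\sum_{i,j}\tr Q(x_i-x_j),\qquad\Gamma_\sigma=\sum_{i,j}y_i\cdot Q(x_i-x_j)y_j .
\]
By the Cauchy-Schwarz inequality the operator norm of $Q(x)$ is at most $2\kappa$, so $\Gamma_\sigma\le2\kappa kS$. We claim that, for fixed $k$,
\begin{equation}\label{geom}
\liminf_{S\to\infty}\big(D_\sigma-2\Gamma_\sigma/S\big)\ge0 .
\end{equation}
Take configurations with $S\to\infty$. Along a subsequence, each difference $x_i-x_j$ either stays bounded or tends to infinity, and $y_i/\sqrt S\to e_i$. Put $E_{ij}=1$ if $x_i-x_j$ stays bounded and $E_{ij}=0$ otherwise. This is the matrix of an equivalence relation, so it is positive semidefinite. Moreover $\sum e_i=0$, $\sum|e_i|^2=1$, and $e_i=e_j$ if $E_{ij}=1$. Let $\Pi$ be the orthogonal projection of $\RR^k$ onto the vectors with zero sum. Since $Q$ vanishes at infinity,
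\begin{gather*}
\liminf D_\sigma\ge4\kappa\Big(k-\frac1k\sum_{i,j}E_{ij}\Big)=4\kappa\tr(\Pi E\Pi),\\
\limsup\frac{\Gamma_\sigma}S\le2\kappa\sum_{i,j}E_{ij}\,e_i\cdot e_j\le2\kappa\tr(\Pi E\Pi).
\end{gather*}
The last step bounds the largest eigenvalue of $\Pi E\Pi$ by its trace. This proves \eqref{geom}.

Fix $k$ with $\eta(k-1)\ge8\nu_*+2$, and take $\delta=1/k$. By \eqref{geom}, together with $D_\sigma\ge0$ and $\Gamma_\sigma\le2\kappa kS$, we can fix $L$ so that $D_\sigma-2\Gamma_\sigma/(L+S)\ge-1$ for all configurations. Then by \eqref{DG},
\[
D-\frac{2(1+\delta)\Gamma}{L+S}\ge4\nu(k-1)-8\nu-1-4\kappa .
\]
Choose $r_0\ge1$ such that $Q(x)$ has norm at most $1/(4k)$ for $|x|>r_0$. Let $\Sigma$ be the set of configurations whose mutual distances all exceed $r_0$. On $\Sigma$ we have $D_\sigma\ge4\kappa(k-1)-\frac12$ and $\Gamma_\sigma\le(2\kappa+\frac14)S$, so the same expression is at least $4\nu_*(k-1)-8\nu_*-2$. In summary,
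\begin{equation}\label{D1}
\mc Lg(S)\le-(k-1)\big(4\nu+4\kappa\mathbf 1_\Sigma-\eta\big)|g'| .
\end{equation}

\emph{Step 3: proof of \eqref{lyap} in case (D).}
At small scales the attraction is weak because little mass is present. At large scales most configurations lie in $\Sigma$. To use both facts, fix $\beta\in(0,1)$ with $5\beta\chi\le2\pi\eta$. For a given density $\rho$, choose $R$ with $m(\rho;R)\le\beta<m(\rho;2R)$ and put $s_0=\beta^2R^2$. Write $g=g_1+g_2$, where $g_2=g$ on $[s_0,\infty)$ and $g_2'=g'(s_0)$ on $[0,s_0]$. Both functions are convex and nonincreasing, and $g_1'$ vanishes beyond $s_0$. Apply Lemma \ref{wei} with the second choice of $\Theta$ to $g_1$, and \eqref{chistar} to $g_2$:
\begin{equation}\label{D2}
\chi\mc I(g(S))\le(k-1)\Big\la\eta|g_1'|+\frac{\chi_*}{2\pi}|g_2'|\Big\ra .
\end{equation}
We add \eqref{D1} and \eqref{D2}, using $|g'|=|g_1'|+|g_2'|$. On $\Sigma$, the integrand is at most $-2\eta(k-1)|g'|$ by the definition of $\eta$. Off $\Sigma$, the same bound holds up to the term $(k-1)\frac{\chi_*}{2\pi}|g'(s_0)|$. The complement of $\Sigma$ has measure at most $k^2m(\rho;r_0)$. Therefore
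\begin{equation}\label{D3}
\mc AF\le-2\eta(k-1)\la|g'|\ra+C|g'(s_0)|\,m(\rho;r_0).
\end{equation}
On the other hand, by \eqref{Fm},
\begin{equation}\label{D4}
\la|g'|\ra\ge\beta^k|g'(4kR^2)|\ge\beta^k\Big(\frac{\beta^2}{4k}\Big)^{1+\delta}|g'(s_0)| .
\end{equation}
The constants do not depend on $R$. So the last term of \eqref{D3} is absorbed once $m(\rho;r_0)$ is below a fixed constant. This proves \eqref{lyap}.

\emph{Step 4: conclusion.}
Decrease $F_*$ so that $F\le F_*$ implies $m_t(1)\le\varepsilon_0$. By \eqref{lyap} and \eqref{doob}, with probability at least $1-\mc E(\rho_0)/F_*$ we have $\mc E(\rho_t)<F_*$ for all $t<\tau$. On this event $\tau=\infty$ by \eqref{crit}. Moreover $\mc E(\rho_t)$ converges, and $\la|g'|\ra+b\|\nabla\rho\|_2^2$ is integrable in time. By \eqref{jensen} and Nash's inequality, the limit is zero. Thus
\begin{equation}\label{surv}
\PP(\Omega_\infty)\ge1-\mc E(\rho_0)/F_* .
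\end{equation}
By \eqref{Fm}, $F(\rho_0)\to0$ as $m(\rho_0;1)\to0$. This settles case (D).

In case (I) we must first wait for the $L^2$ norm to become small. Fix a large $R$ and put $T=R^2$. By \eqref{master}, $\mc AF_0\le CF_0$. So $\sup_{t<T\wedge\tau}F_0(\rho_t)\to0$ in probability as $m(\rho_0;1)\to0$, uniformly in $\rho_0$. By \eqref{Fm} and \eqref{crit}, with probability tending to one we have $\tau>T$, $m_t(R)\le\varepsilon_0$ on $[0,T]$ and $F(\rho_T)\le R^{-2}$. On this event, \eqref{I3} and Nash's inequality show that $y=\|\rho\|_2^2$ satisfies $y'\le-cy^2+CR^{-4}$. Hence $y(T)\le CR^{-2}$, whatever $y(0)$ is. Apply \eqref{surv} from time $T$, and finally let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stretch}]
Let $\mc V$ be the set of fields $v\in C_b^\infty$ such that $e^{tv}\in\mathfrak G$ for all $t\in\RR$. It contains $\mc H$. By the classical product formulas for the flow of a sum and of a commutator, it is a Lie algebra for $[u,v]=u\cdot\nabla v-v\cdot\nabla u$. If $v_n\in\mc V$ converge in $C^1_{\rm loc}$ to a Lipschitz field $v$, then $e^{tv}\in\mathfrak G$ for all $t$.

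We first find plane waves in $\mc V$. For $z,e\in\RR^2$, the field $Q(\cdot-z)e=\sum_l(\sigma_l(z)\cdot e)\sigma_l$ lies in $\mc H$. Integrating in $z$ against a Schwartz function, we see that the real and imaginary parts of $\int e^{\mathrm i\xi'\cdot x}\psi(\xi')\widehat Q(\mathrm d\xi')e$ lie in $\mc H$ for $\psi\in C_c^\infty$. Let $\psi\ge0$ concentrate at a point $\xi$ of the support of $|\widehat Q|$, with $\int\psi\ud|\widehat Q|=1$. Along a subsequence, $\int\psi\ud\widehat Q$ converges to a matrix of trace one. For a unit vector $p$ in its range we obtain
\begin{equation}\label{wave}
p\cos(\xi\cdot x+\vartheta)\in\mc V\qquad\text{for all }\vartheta\in\RR .
\end{equation}
If \eqref{wave} holds with $\xi\ne0$ and $p\cdot\xi=0$, the shear $\Phi_t(x)=x+tp\cos(\xi\cdot x)$ has the required property. This settles case (I), where $\widehat Q(\mathrm d\xi)\xi=0$.

In case (D), $\widehat Q$ has no atoms because $Q$ vanishes at infinity. So its support contains points $\xi_n\to\xi\ne0$ with $\xi_n\ne\xi$. Let $p_n$ be the corresponding unit vectors. We may assume that $p_n\to p$ and $(\xi_n-\xi)/|\xi_n-\xi|\to e$. Then \eqref{wave} also holds for $(p,\xi)$, and we may assume $p\cdot\xi\ne0$. With $\phi=\xi\cdot x$ and $\phi_n=\xi_n\cdot x-\frac\pi2$,
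\[
[p\cos\phi,\,p_n\sin\phi_n]-[p\sin\phi,\,p_n\cos\phi_n]=\big((p\cdot\xi_n)p_n+(p_n\cdot\xi)p\big)\sin\big((\xi_n-\xi)\cdot x\big).
\]
Divide by $|\xi_n-\xi|$ and let $n\to\infty$. It follows that the flow of the linear field $x\mapsto(e\cdot x)p$ lies in $\mathfrak G$. Changing the sign of $p$ if necessary, we have $p\cdot e\ge0$. The flow is then $\Phi_t(x)=x+c(t)(e\cdot x)p$ with $c(t)\ge t$, and it separates $x$ from $y$ whenever $e\cdot(x-y)\ne0$.
\end{proof}

In the range (ii), the probability of blow-up comes arbitrarily close to $1$ and to $0$ as $\rho_0$ varies, by Theorem \ref{sharp}(i) and Lemma \ref{disperse}. For a fixed datum and a noise of small correlation length, we obtain an exact criterion on the infinite time interval.

\begin{cor}
Let Assumption \ref{A2} hold and $\gamma=0$, and let $\tau^r$ be the lifetime when $\sigma_l$ is replaced by $\sigma_l(\cdot/r)$. If $\chi<8\pi(\nu+\kappa)$, then $\PP(\tau^r=\infty)\to1$ as $r\to0$. Otherwise $\PP(\tau^r=\infty)=0$ for all $r$.
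\end{cor}

\begin{proof}
The process $r^2\rho_{r^2t}(r\,\cdot)$ solves the equation with the original fields $\sigma_l$. Its initial mass in any unit disc is at most $m(\rho_0;r)$, which tends to zero. Apply Lemma \ref{disperse} and Theorem \ref{main}(iii).
\end{proof}

\section{Long-time behavior of the dispersing solutions}

Let $\gamma=0$ and $\chi<8\pi\nu_*$, and consider \eqref{KS} with diffusivity $\nu_*$. A \emph{mild solution} is a weakly continuous family of nonnegative measures $\mu_t$ that satisfies Duhamel's formula and $\sup_{0<t<T}t^{1/4}\|\mu_t\|_{4/3}<\infty$. By \cite[Theorem 2 and Proposition 1]{BM}, the mild solution starting from a probability measure is unique, and the one starting from the Dirac mass at $0$ has the form $t^{-1}U(x/\sqrt t)$. This defines $U$. If $\gamma>0$, let $U$ be the centered Gaussian density with covariance $2\nu_*I$.

\begin{thm}\label{selfsim}
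Let Assumption \ref{A2} hold with $Q(0)=2\kappa I$, and let $\gamma>0$ or $\chi<8\pi\nu_*$. For every $\varphi\in C_b(\RR^2)$,
\[
\mathbf 1_{\Omega_\infty}\Big(\int\varphi(x/\sqrt t)\rho_t(x)\ud x-\int\varphi U\ud x\Big)\longrightarrow0\qquad\text{in probability as }t\to\infty .
\]
\end{thm}

\begin{proof}
Let $\mu^R_t=R^2\rho_{R^2t}(R\,\cdot)$, and let $\mc B^R$ be defined like $\mc B$ with $\theta(R\,\cdot)$ in place of $\theta$. For a test function $\varphi_t(x)$ that is smooth in $t$ and Schwartz in $x$,
\begin{equation}\label{resc}
\ud\la\mu^R_t,\varphi_t\ra=\big[\la\mu_t^R,\partial_t\varphi+\nu_*\Delta\varphi\ra+\chi\mc B^R(\mu_t^R,\varphi)\big]\ud t+\ud M^R_t(\varphi).
\end{equation}

\emph{Step 1: the martingales vanish.}
The quadratic variation of $M^R(\varphi)$ on $[0,T]$ is $R^{-2}\int_0^{R^2T}\Xi_s\ud s$, where
\[
\Xi_s=\iint u_s(x)\cdot Q(x-y)u_s(y)\ud x\ud y\le C,\qquad u_s(x)=\rho_s(x)(\nabla\varphi_{s/R^2})(x/R).
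\]
In case (D), $\Xi_s\le Cm_s(r)+C\sup_{|x|>r}|Q(x)|$ for every $r$. In case (I), the bound $|\xi||\widehat u_s(\xi)|\le C\|\nabla u_s\|_1$ gives
\[
\Xi_s\le C|\widehat Q|(\{|\xi|<\xi_0\})+C\xi_0^{-2}\big(R^2\|\nabla\rho_s\|_2^2+R^{-2}\big).
\]
We use this for $s\ge R$. Note that $\int_0^\infty\|\nabla\rho_s\|_2^2\ud s<\infty$ a.s. on $\Omega_\infty$; this follows from \eqref{lyap} and \eqref{doob}, started at each integer time. In both cases the quadratic variation tends to zero a.s. on $\Omega_\infty$. Hence $\mathbf 1_{\Omega_\infty}\sup_{t\le T}|M^R_t(\varphi)|\to0$ in probability.

\emph{Step 2: limit points.}
Given $R_n\to\infty$, pass to a subsequence along which this convergence is almost sure for a countable family of test functions. The family consists of a subset of $C_c^\infty$ that is dense for the $C^2$ norm, and of the Gaussians below with rational parameters, on compact subintervals of $[0,T)$. Fix an outcome in $\Omega_\infty$ for which all these limits hold. By the Arzel\`a-Ascoli theorem, a further subsequence of $\mu^{R_n}_t$ converges vaguely for all $t$. The limit satisfies $\mu_0=\delta_0$ and $|\la\mu_t-\mu_s,\varphi\ra|\le C\|\nabla^2\varphi\|_\infty|t-s|$. Cutoff functions show that $\mu_t$ has mass one, so the convergence is weak. It suffices to prove that $\mu_1=U$.

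If $\gamma>0$, then $|\mc B^R(\mu^R_t,\varphi)|\le C(m_{R^2t}(r)+\theta(r))$ for every $r$. So $\mu$ solves the heat equation, and we are done.

Let $\gamma=0$ and $\alpha=1-\chi/(8\pi\nu_*)>0$. Following \cite{Wei}, take
\[
\varphi_t(x)=(T-t)^{-\alpha}\exp\Big(-\frac{|x-z|^2}{4\nu_*(T-t)}\Big).
\]
Then $\partial_t\varphi+\nu_*\Delta\varphi=-\frac{1-\alpha}{T-t}\varphi$, and Lemma \ref{wei}(i) shows that the drift in \eqref{resc} is nonpositive. In the limit, $\la\mu_t,\varphi_t\ra\le T^{-\alpha}$, and by continuity this holds for all $z$ and $T>t$. With $T=t+r^2$ we get
\begin{equation}\label{morrey}
m(\mu_t;r)\le C(r^2/t)^\alpha .
\end{equation}
So $\mu_t$ has no atoms for $t>0$. The integrand of $\mc B$ is bounded and continuous off the diagonal, so we can pass to the limit in \eqref{resc}. Thus $\mu$ satisfies \eqref{weak} with $a=\nu_*I$ and $\sigma=0$.

\emph{Step 3: the limit is a mild solution.}
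Apply \eqref{master} to $\mu$ on $[t/2,t]$, with $k=6$, $\delta=\frac72$ and the second choice of $\Theta$ at the radius $c\sqrt t$. Here $D=20\nu_*$ and $2(1+\delta)\Gamma=18\nu_*S$. By \eqref{morrey}, for small $c$ the bracket is at most $-\nu_*+CS/t$. With \eqref{jensen} this gives $F'\le-cF^{1+1/\delta}+CF/t$ on $[t/2,t]$. Hence $F(\mu_t)\le Ct^{-7/2}$, uniformly in $L$. By \eqref{Fm}, $m(\mu_t;r)\le C(r/\sqrt t)^{7/6}$, and therefore
\[
\big\||K|*\mu_t\big\|_\infty\le C\int_0^\infty r^{-2}m(\mu_t;r)\ud r\le Ct^{-1/2}.
\]
We can now undo the symmetrization in \eqref{weak} and test with backward solutions of the heat equation. This gives Duhamel's formula, and from it
\[
\|\mu_t\|_{4/3}\le Ct^{-1/4}+C\int_0^t(t-s)^{-3/4}s^{-1/2}\ud s\le Ct^{-1/4}.
\]
So $\mu$ is the mild solution starting from $\delta_0$, and $\mu_1=U$.
\end{proof}

\begin{rmk}
We do not know whether $\{\tau=\infty\}$ and $\Omega_\infty$ always agree up to a null set. In particular, we have not excluded that a cluster of mass exactly $8\pi\nu/\chi$ persists forever.
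\end{rmk}

\section{The second threshold for the particle system \eqref{particle}}

Let $\gamma=0$ and $K_\varepsilon=K*\psi_\varepsilon$, where $\psi_\varepsilon\ge0$ is a smooth radial mollifier supported in $\{|x|\le\varepsilon\}$. By Newton's theorem, $K_\varepsilon$ has the same form as $K$, with a function $\theta_\varepsilon\in[0,1]$ that equals $1$ beyond $\varepsilon$. Let $X_0^1,\dots,X_0^N$ be independent with density $\rho_0$, and let $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$.

\begin{thm}\label{micro}
Let Assumption \ref{A2} hold in case (D).
\begin{enumerate}[(i)]
\item Let $\chi<8\pi\nu_*$ and $\alpha,p>0$. There are $N_0$ and $\bar m>0$ such that, if $m(\rho_0;1)\le\bar m$,
\[
\PP\big(m(\mu^N_t;1)\ge\alpha\text{ for some }t\ge0\big)\le p\qquad\text{for all }N\ge N_0\text{ and all }\varepsilon>0 .
\]
\item Let $\chi>8\pi\nu_*$ and $\alpha<1-8\pi\nu_*/\chi$. For all $\rho_0$, $N\ge2$ and $\varepsilon>0$, almost surely $m(\mu^N_t;\varepsilon)\ge\alpha$ at some time $t$.
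\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $k,g,r_0,\beta$ from Steps 2 and 3 of the proof of Lemma \ref{disperse}. Let $\la\cdot\ra_N$ be the average over ordered $k$-tuples of distinct particles, and let $F^N=\la g(S)\ra_N$. Write $m(r)=m(\mu^N_t;r)$. The fraction of tuples with $|x_1-x_2|\le r$ is at most $m(r)$. If $Nm(r)\ge2k$, then a fraction at least $(m(r)/2)^k$ of the tuples lies in one disc of radius $r$.

By It\^o's formula, the drift of $F^N$ has three parts. The first is $\la\mc Lg(S)\ra_N$, to which \eqref{D1} applies. The second comes from the forces inside a tuple, and equals
\[
\frac\chi{N-1}\Big\la g'\sum_{i\ne j}(x_i-x_j)\cdot K_\varepsilon(x_i-x_j)\Big\ra_N\le\frac{\chi k^2}{2\pi(N-1)}\la|g'|\ra_N .
\]
The third comes from the other particles. Fix the last $k-1$ members of a tuple, and let $\mu'$ be the empirical measure of the remaining $N-k+1$ particles. The third part is the average of
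\[
k\chi\,\frac{N-k+1}{N-1}\,\mc B\big(\mu',g(S(\cdot,x_2,\dots,x_k))\big),
\]
with $\mc B$ formed from $K_\varepsilon$. Since $\frac{N-k+1}{N-1}m(\mu';R)\le2m(R)$, Lemma \ref{wei} bounds it as before, with $\Theta=1$ or $\Theta=2m(R)+3\sqrt S/R$.

Suppose that $m(r_0)\le\beta$, so that a radius with $m(R)\le\beta<m(2R)$ exists. Because $5\beta\chi\le2\pi\eta$, the bound \eqref{D2} still holds. Hence \eqref{D3} holds with the extra term $CN^{-1}\la|g'|\ra_N$. If $N\beta\ge2k$, then \eqref{D4} holds with $(\beta/2)^k$ in place of $\beta^k$. So there are $m_*\in(0,\alpha)$ and $N_0\ge2k/m_*$, independent of $\varepsilon$, such that for $N\ge N_0$ the drift of $F^N$ is nonpositive while $m(r_0)\le m_*$. On the other hand, $m(r_0)\ge m_*$ implies $F^N\ge F_*:=(m_*/2)^kg(kr_0^2)$. By \eqref{doob}, the probability in (i) is at most $\EE F^N_0/F_*=F(\rho_0)/F_*$. By \eqref{Fm} this is at most $p$ if $\bar m$ is small.

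(ii) The drift of $\la\mu^N_t,|x|^2\ra$ equals
\[
4\nu_*-\frac{\chi}{2\pi N(N-1)}\sum_{i\ne j}\theta_\varepsilon(|X^i_t-X^j_t|)\le4\nu_*-\frac\chi{2\pi}\big(1-m(\mu_t^N;\varepsilon)\big).
\]
This is below a negative constant as long as $m(\mu^N_t;\varepsilon)<\alpha$. By \eqref{doob}, that condition fails after an almost surely finite time.
\end{proof}

\end{document}
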